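\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}

\title{On the Bi-Hamiltonian Structure of Dressing Chains of Even Periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that the dressing chain of any even period $N\ge4$ has a rational bi-Hamiltonian structure if and only if its shift $\alpha=\sum_i\alpha_i$ vanishes. For $\alpha=0$ we give an explicit second Poisson bracket, compatible with the Dirac bracket and invariant under the extended affine Weyl group $A^{(1)}_{N-1}$, together with its Lenard chain and separation variables. For $\alpha\neq0$, where the chain is the $A^{(1)}_{N-1}$ Painlev\'e system, every rational bivector preserved by the flow is a constant multiple of the Dirac bracket. Both results hold for all values of the remaining parameters.
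\end{abstract}

\section{Introduction}

Closing a sequence of Darboux transformations of Schr\"odinger operators after $N$ steps, up to a shift $\alpha$ of the spectrum, produces the $N$ periodic dressing chain \cite{VS}. For $\alpha=0$ it describes finite gap potentials. For $\alpha\ne0$ it is equivalent to the $A^{(1)}_{N-1}$ Painlev\'e equations \cite{Adler,NY,Tak}.

For odd $N$ and $\alpha=0$ the chain has two compatible Poisson brackets \cite{VS}, which lead to separation of variables \cite{Bl}. For even $N$ the same formula for the second bracket violates the Jacobi identity (cf.\ \cite{EKZ}), and the variables are constrained. Takasaki \cite{Tak} found spectral Darboux coordinates for the first bracket in both parities. Aratyn, Gomes and Zimerman \cite{AGZ} derived that bracket for even $N$ by Dirac reduction. They left open the bi-Hamiltonian structure of the even chain and the related separation of variables.

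Here we settle this problem for all even $N\ge 4$ and all parameters. For $\alpha=0$ the defect in the Jacobi identity points along a single scaling vector field, and reduction along this field yields a second bracket. For $\alpha\neq0$ we determine all rational tensors on phase space that the flow preserves, and find no second bracket among them. The closest result of this kind known to us is the computation by Casale and Davy \cite{CD} of the Galois groupoids of the second order Painlev\'e equations for general parameters. In our setting it concerns $N=4$.

Section \ref{s:back} recalls the Dirac form of the chain. The second bracket is presented in section \ref{s:pencil} and derived in subsection \ref{s:red}. Its Lenard chain and its Weyl invariance occupy subsections \ref{s:cas} and \ref{s:weyl}. In section \ref{s:sep} we show that Takasaki's coordinates diagonalize the whole pencil. These coordinates are then used in section \ref{s:uniq} to treat $\alpha\ne0$.

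\section{Background}\label{s:back}

We work over $\CC$, with $N=2n\geq4$ and $g=n-1$. All sequences are $N$ periodic and Kronecker symbols of chain indices are read modulo $N$. The dressing chain is
\begin{equation}
(j_i+j_{i+1})_z=j_{i+1}^2-j_i^2+\alpha_i,\qquad
\alpha_i=\beta_{i+1}-\beta_i+\alpha\,\delta_{iN}.
\label{chain}
\end{equation}
Put
\[
f_i=j_i+j_{i+1},\qquad \Phi=\sum_k j_k=\tfrac12\sum_k f_k,\qquad
\Psi=\sum_k(-1)^{k+1}\bigl(j_k^2-\tfrac12\alpha_k\bigr).
\]
Equations \eqref{chain} force $\Psi=0$. The form of the chain given in \cite{AGZ} leaves $\Psi$ free:
\begin{equation}
f_{i,z}=f_i(j_{i+1}-j_i)+\alpha_i+(-1)^{i+1}f_i\,\frac{\Psi}{\Phi}.
\label{main}
\end{equation}
The shift $j_i\to j_i+(-1)^{i+1}c$ fixes the $f_i$, adds $2c\Phi$ to $\Psi$, and does not change the right hand side of \eqref{main}. The alternating sum of the right hand sides is zero. Hence $(f,\Psi)$ are coordinates where $\Phi\neq0$, and \eqref{main} defines a vector field $X$ on the $(2g+1)$-dimensional space
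\[
M=\{f\in\CC^N:\ \Delta=0,\ \Phi\neq0\},\qquad \Delta=\sum_i(-1)^if_i .
\]
It satisfies $X\Phi=\alpha/2$.

The bracket $\{j_i,j_k\}=(-1)^{k-i+1}$, $1\le i<k\le N$, gives $\{\Psi,\Phi\}=2\Phi$ and $\{f_i,\Phi\}=0$. The Dirac correction for the pair $\Phi,\Psi$ therefore vanishes on the $f_i$. So the Dirac bracket is
\begin{equation}
\{f_i,f_k\}_0=\delta_{k,i+1}-\delta_{i,k+1},
\label{b0}
\end{equation}
with Casimirs $\Phi$ and $\Psi$. Any bracket on $M$ lifts to the variables $j_i$ by declaring $\Psi$ a Casimir, so we work on $M$.

With $\partial_i=\partial/\partial f_i$, let
\[
E=\sum_iE_i,\qquad E_i=(-1)^if_i\partial_i .
\]
Since $E\Delta=2\Phi$, this field is transversal to $M$. Denote by $\pr$ the projection onto $TM$ along $E$. The last term of \eqref{main} is a multiple of $E$, so
\begin{equation}
X=\pr\sum_i\bigl(f_i(j_{i+1}-j_i)+\alpha_i\bigr)\partial_i .
\label{Xpr}
\end{equation}

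We also need the transfer matrix of \cite{VS,Tak}. In a convenient gauge, with $x_i=\la+\beta_i$, it is
\[
T(\la)=L_N\cdots L_1=\begin{pmatrix}A&B\\C&D\end{pmatrix}
=\begin{pmatrix}x_1K_{2,N-1}&K_{1,N-1}\\x_1K_{2,N}&K_{1,N}\end{pmatrix},
\qquad L_i=\begin{pmatrix}0&1\\x_i&f_i\end{pmatrix}.
\]
Here the continuants $K_{i,k}$ are defined by
\begin{equation}
K_{i,k}=f_iK_{i+1,k}+x_{i+1}K_{i+2,k},\qquad K_{k+1,k}=1,\quad K_{k+2,k}=0 .
\label{cont}
\end{equation}
This recursion gives $EA=ED=0$, $EB=-B$ and $\partial_NA=\partial_NB=0$. On $M$ it gives $B=\Phi\la^g+\cdots$ and
\[
P(\la)=\operatorname{tr}T=2\la^n+\sum_{k=0}^gI_k\la^{g-k},\qquad
I_0=\Phi^2+\sum_i\beta_i,\qquad Q(\la)=\det T=\prod_ix_i .
\]

\section{Poisson pencil for the even $N$ periodic dressing chain}\label{s:pencil}

In this section $\alpha=0$. Let $S_{ik}=f_{i+1}+\dots+f_{k-1}$ be the sum over the open cyclic arc from $i$ to $k$. Our first main result is the bracket
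\begin{equation}
\{f_i,f_k\}_1=\frac{(-1)^{i+k}}{2\Phi}\Bigl(f_if_k(S_{ik}-S_{ki})+\alpha_if_k-\alpha_kf_i\Bigr)
+\beta_k\delta_{k,i+1}-\beta_i\delta_{i,k+1},\qquad i\ne k .
\label{b1}
\end{equation}
For every even $N\ge4$ and all $\beta_i$ it has the following properties.
{\itshape
\begin{enumerate}
\item[(i)] The pencil $\{\cdot,\cdot\}^{\la}=\{\cdot,\cdot\}_1+\la\{\cdot,\cdot\}_0$ is a Poisson bracket on $M$ for every $\la$.
\item[(ii)] $P(\la)$ is a Casimir of $\{\cdot,\cdot\}^\la$. The $I_k$ are in involution for both brackets and form a Lenard chain
\begin{equation}
\{\cdot,I_k\}_1+\{\cdot,I_{k+1}\}_0=0,\qquad -1\le k\le g,\quad I_{-1}=I_{g+1}=0 .
\label{lenard}
\end{equation}
\item[(iii)] The chain \eqref{main} is bi-Hamiltonian:
\begin{equation}
f_{i,z}=\{f_i,2\Phi\}_1=\{f_i,-I_1/\Phi\}_0 .
\label{biham}
\end{equation}
\item[(iv)] The pencil is invariant under the extended affine Weyl group $A^{(1)}_{N-1}$.
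\end{enumerate}}

For example, when $N=4$ the bracket \eqref{b1} consists of
\begin{align*}
2\Phi\,\{f_1,f_2\}_1&=f_1f_2(f_3+f_4)-\alpha_1f_2+\alpha_2f_1+2\beta_2\Phi,\\
2\Phi\,\{f_1,f_3\}_1&=f_1f_3(f_2-f_4)+\alpha_1f_3-\alpha_3f_1
\end{align*}
and their cyclic shifts. Since $\Phi=f_1+f_3$, the second line equals $\Phi f_{1,z}$ by \eqref{biham}. This is the autonomous symmetric Painlev\'e V equation of \cite{AGZ}.

\subsection{Defining the second bracket by reduction}\label{s:red}

Consider on $\CC^N$ the skew biderivation
\begin{equation}
\langle f_i,f_k\rangle_\la=(-1)^{k-i+1}\sgn(k-i)f_if_k+x_k\delta_{k,i+1}-x_i\delta_{i,k+1},
\qquad 1\le i,k\le N .
\label{amb}
\end{equation}
For odd $N$ this is the pencil of \cite{VS}. For even $N$ and $x_i=1$ it is closely related to the Flaschka--Newell bracket of Stokes multipliers, which contains one more variable and also has a trace as its Casimir \cite{FN,BT}.

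The bivector of \eqref{amb} is
\[
\Lambda=q+\sum_ix_{i+1}w_i,\qquad q=-\sum_{i<k}E_i\wedge E_k,\qquad w_i=\partial_i\wedge\partial_{i+1}.
\]
It is $E$-invariant. The Schouten brackets $[q,q]$ and $[w_i,w_k]$ vanish. Let $i'\in\{1,\dots,N\}$ be the cyclic successor of $i$. Then $[E_l,w_i]=(-1)^{i+1}(\delta_{li}-\delta_{li'})w_i$, and so
\[
[q,w_i]=\pm\, w_i\wedge\sum_m\bigl(\sgn(m-i)-\sgn(m-i')\bigr)E_m .
\]
The terms $m=i,i'$ are killed by $w_i$. The other coefficients are $0$ if $i<N$ and $-2$ if $i=N$. Thus
\begin{equation}
[\Lambda,\Lambda]=\pm4x_1\,\partial_N\wedge\partial_1\wedge E .
\label{jac}
\end{equation}

A local function $F$ on $M$ has a unique local extension $\hat F$ with $E\hat F=0$. Define
\[
\{F,G\}^\la=\langle\hat F,\hat G\rangle_\la\big|_M .
\]
The $E$-invariant functions are closed under \eqref{amb}, and by \eqref{jac} they satisfy the Jacobi identity. So this is a Poisson bracket on $M$.

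To compute it, note that at points of $M$
\[
d\hat f_i=df_i-\frac{(-1)^if_i}{2\Phi}\,d\Delta,\qquad
\langle f_i,\Delta\rangle_\la=(-1)^{i+1}\Bigl(f_i\sum_m\sgn(m-i)f_m+\alpha_i\Bigr).
\]
For $i<k$ this gives
\[
\{f_i,f_k\}^\la=\langle f_i,f_k\rangle_\la+\frac{(-1)^{i+k}}{2\Phi}
\Bigl(f_if_k(f_i+f_k+2S_{ik})+\alpha_if_k-\alpha_kf_i\Bigr).
\]
Using $2\Phi=f_i+f_k+S_{ik}+S_{ki}$ we obtain \eqref{b1} plus $\la$ times \eqref{b0}. This proves (i).

Substituting $f_k=j_k+j_{k+1}$ in \eqref{amb} and summing over $k$, the sums telescope:
\[
\langle f_i,2\Phi\rangle_\la=f_i(j_{i+1}-j_i)+\alpha_i-2j_1\,Ef_i .
\]
As $E\Phi=\Delta/2$ vanishes on $M$, we have $d\hat\Phi=d\Phi$ there. Comparison with \eqref{Xpr} gives the first equality in \eqref{biham}.

\subsection{Casimir of the pencil and the Lenard chain}\label{s:cas}

Fix $i\in\{1,\dots,N\}$ and let $e_{12},e_{21},e_{22}$ be matrix units. For $1\le k\le N+1$ put
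\[
Z_k=\pm\tfrac12(-1)^{k-i}f_i\diag(1,-1),\qquad R_k=-x_i\delta_{ki}\,e_{21}-\delta_{k,i+1}\,e_{12},
\]
with the upper sign for $k\le i$ and the lower sign for $k>i$. Then
\begin{equation}
\langle f_i,L_k\rangle_\la=(Z_{k+1}+R_{k+1})L_k-L_k(Z_k+R_k).
\label{zc}
\end{equation}
Indeed, for $k\neq i$ we have $Z_{k+1}=-Z_k$, and the $Z$ terms give the quadratic part of \eqref{amb} times $e_{22}$. The $R$ terms give the constant part, because $e_{21}L_k=e_{22}$ and $L_ke_{12}=x_ke_{22}$. For $k=i$ the right hand side is
\[
f_i\begin{pmatrix}0&1\\-x_i&0\end{pmatrix}-\begin{pmatrix}x_i&f_i\\0&0\end{pmatrix}
+x_i\begin{pmatrix}1&0\\f_i&0\end{pmatrix}=0 .
\]

In the product $T$ the terms \eqref{zc} telescope, and $Z_{N+1}=-Z_1=\frac12(Ef_i)\diag(1,-1)$. Hence for any function $F$ on $\CC^N$
\begin{equation}
\langle F,T(\la)\rangle_\la=(EF)\diag(A,-D)-\bigl[\,x_1(\partial_1F)e_{21}+(\partial_NF)e_{12}\,,\,T(\la)\bigr].
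\label{key}
\end{equation}
Taking the trace when $EF=0$ shows that $P(\la)$ is a Casimir of $\{\cdot,\cdot\}^\la$. Expansion in $\la$ gives \eqref{lenard}. The function $\{P(\la),P(\kappa)\}^\nu$ is affine in $\nu$ and vanishes at $\nu=\la$ and $\nu=\kappa$, so it is zero. This proves (ii). Finally
\[
\{\cdot,2\Phi\}_1=\Phi^{-1}\{\cdot,I_0\}_1=-\Phi^{-1}\{\cdot,I_1\}_0 ,
\]
which completes (iii).

\subsection{Invariance of the pencil under B\"acklund transformations}\label{s:weyl}

The group is generated by the cyclic shift $\pi$ of the $f_i,\beta_i$ and by the reflections \cite{Adler,NY}
\[
s_i:\qquad f_{i\pm1}\to f_{i\pm1}\pm\frac{\alpha_i}{f_i},\qquad \beta_i\leftrightarrow\beta_{i+1}.
\]
Formulas \eqref{b0} and \eqref{b1} are cyclic, so it is enough to treat $s_2$. This map preserves $E$ and $M$, so we may check it on \eqref{amb}. With $\tilde f_1=f_1-\alpha_2/f_2$, $\tilde f_3=f_3+\alpha_2/f_2$ and $\alpha_2=x_3-x_2$ we find
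\begin{align*}
\langle\tilde f_1,f_2\rangle_\la&=f_1f_2+x_2=\tilde f_1f_2+x_3,\qquad
\langle f_2,\tilde f_3\rangle_\la=f_2f_3+x_3=f_2\tilde f_3+x_2,\\
\langle\tilde f_1,\tilde f_3\rangle_\la&=-f_1f_3+\frac{\alpha_2}{f_2^2}\,(f_2f_3+x_3-f_1f_2-x_2)=-\tilde f_1\tilde f_3 .
\end{align*}
These are the relations \eqref{amb} with $x_2\leftrightarrow x_3$. For $k\ge4$, the quadratic part of $\langle\cdot,f_k\rangle_\la$ multiplies each of $f_1$, $1/f_2$, $f_3$ by the same factor $(-1)^kf_k$. Its constant part involves neither $f_2$ nor $x_2,x_3$. So the remaining relations keep their form, and (iv) follows.

\section{Connection to spectral coordinates and separation of variables}\label{s:sep}

We keep $\alpha=0$. Following \cite{Tak}, put
\[
B(\la)=\Phi\,U(\la),\qquad U(\la)=\prod_{a=1}^g(\la-\la_a),\qquad \mu_a=A(\la_a).
\]
We will show that these are Darboux--Nijenhuis coordinates of the pencil:
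\begin{equation}
\{\la_a,\mu_b\}^\nu=(\la_a-\nu)\,\mu_a\,\delta_{ab},\qquad
\{\la_a,\la_b\}^\nu=\{\mu_a,\mu_b\}^\nu=0 .
\label{DN}
\end{equation}

For $\beta_i=0$ and $f_i=1$ the roots are $\la_a=-1/(4\cos^2(\pi a/N))$. They are distinct, and $\mu_aD(\la_a)=Q(\la_a)\ne0$. By scaling, the $\la_a$ are generically distinct and the $\mu_a$ generically nonzero for any $\beta_i$.

The function $\Phi$ and the unordered pairs $(\la_a,\mu_a)$ determine $K_{1,N-1}$. By interpolation they also determine $K_{2,N-1}$, which is monic of degree $g$. Evaluating \eqref{cont} at $\la=-\beta_{i+1}$ then gives $f_i$, and hence $K_{i+2,N-1}$, for $i=1,2,\dots$ in turn. So they are birational coordinates on $M$.

If $\partial_NF=0$, the first row of \eqref{key} reads
\begin{equation}
\langle F,A(\la)\rangle_\la=(EF)A(\la)+x_1(\partial_1F)B(\la),\qquad \langle F,B(\la)\rangle_\la=0 .
\label{row}
\end{equation}
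As functions on $\CC^N$, the roots $\la_b$ of $B$ and the values $\mu_b$ are annihilated by $E$ and $\partial_N$. If $F$ is one of them, \eqref{row} shows that $\{F,\la_a\}^\nu$ and $\{F,\mu_a\}^\nu$ vanish at $\nu=\la_a$. For $a\neq b$ the brackets in \eqref{DN} thus vanish at two values of $\nu$, hence identically.

Equation \eqref{row} also gives $\langle B(\la),A(\kappa)\rangle_\nu$ at $\nu=\la$ and $\nu=\kappa$. Therefore
\[
\langle B(\la),A(\kappa)\rangle_\nu=\frac{\nu-\la}{\kappa-\la}
\Bigl((\kappa+\beta_1)K_{2,N-1}(\la)B(\kappa)-B(\la)A(\kappa)\Bigr).
\]
For $\la=\la_a$ and $\kappa\to\la_a$ this tends to $(\nu-\la_a)\mu_aB'(\la_a)$, where a prime denotes $\partial/\partial\la$. Since $d\la_a=-(dB/B')|_{\la=\la_a}$, we obtain \eqref{DN}.

The matrix $T(\la_a)$ is triangular, which gives the separation relations
\begin{equation}
\mu_a+Q(\la_a)/\mu_a=P(\la_a),\qquad a=1,\dots,g .
\label{sep}
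\end{equation}
Put $y_a=\mu_a-Q(\la_a)/\mu_a$, so that $(\la_a,y_a)$ lies on the curve $y^2=P^2-4Q$. Relations \eqref{sep} determine $I_1,\dots,I_g$ by interpolation. They show that $\Phi,I_1,\dots,I_g$ are independent where all $y_a\neq0$. Every bracket of the pencil has generic rank $2g$ by \eqref{DN}, so the chain is Liouville integrable for each of them. From \eqref{biham}, \eqref{DN} and \eqref{sep} we recover the Dubrovin equations of \cite{Tak} and their solution by quadratures:
\begin{equation}
\la_{a,z}=\frac{y_a}{\Phi\,U'(\la_a)},\qquad
\sum_a\frac{\la_a^{g-k}\,\la_{a,z}}{y_a}=\frac{\delta_{k1}}{\Phi},\quad k=1,\dots,g .
\label{dub}
\end{equation}

\section{Uniqueness of the Dirac bracket for nonzero shift}\label{s:uniq}

Now let $\alpha\ne0$, and let $Y$ be the flow of sections \ref{s:pencil} and \ref{s:sep} with the same $\beta_i$. By \eqref{Xpr}, $X=Y+\alpha\pr\partial_N$. The field $\pr\partial_N$ annihilates $\la_a,\mu_a$ and sends $\Phi$ to $1/2$. In the coordinates $(\la_a,\mu_a,\Phi)$ we thus have, as in \cite{Tak},
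\[
X=Y+\tfrac12\alpha\,\partial_\Phi .
\]
So $\Phi$ plays the role of time and the leaves $\Phi=\text{const}$ are the phase spaces. The flow permutes the leaves. It preserves their symplectic form $\omega=\sum_ad\la_a\wedge d\mu_a/\mu_a$, which corresponds to \eqref{b0}. Our second main result is the following.

\medskip\noindent
{\itshape Let $N\geq4$ be even and let the $\alpha_i$ be arbitrary with $\alpha\ne0$. Every rational covariant tensor along the leaves that is preserved by $X$ is a linear combination, with constant coefficients, of tensor powers of $\omega$ with permuted arguments. In particular, every rational bivector on $M$ preserved by $X$ is a constant multiple of the Dirac bracket \eqref{b0}.}
\medskip

The last sentence follows from the cases of rank one and two. If $\Pi$ is an invariant bivector, then $\Pi(d\Phi,\cdot)$ is an invariant vector field tangent to the leaves. Through $\omega$ it becomes an invariant one-form, so it vanishes. Hence $\Pi$ is tangent to the leaves, and lowering its indices gives a constant multiple of $\omega$. Neither the Jacobi identity nor compatibility is assumed.

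For the proof we regard the chain at large $f_i$ as a slow perturbation of the chain with all $\alpha_i=0$, in the manner of Boutroux. We then average over products of cycles, as in the Whitham theory of \cite{FFM}.

\subsection{The scaling limit and its spectral curves}\label{s:mon}

After rescaling we may take $\alpha=2$. Let
\[
X_\ep=Y_\ep+\ep\,\partial_\Phi=Y_0+\ep X_1+\cdots
\]
be the field with parameters $\ep\beta_i$ and shift $2\ep$, in the fixed coordinates $(\la_a,\mu_a,\Phi)$. The polynomials $Q$ and, through \eqref{sep}, $P=P^0+\ep P^1+\cdots$ now depend on $\ep$.

The map $(\la_a,\mu_a,\Phi)\to(\rho^2\la_a,\rho^N\mu_a,\rho\Phi)$ carries $X$ to $\rho^{-1}X_{\rho^2}$. Taking $\rho=-1$, we may assume that a given invariant tensor $\eta$ is even or odd in $\Phi$. Its image, divided by $\rho$ in the odd case, is then a tensor $\eta_\ep$ that is rational in $\ep=\rho^2$, is preserved by $X_\ep$, and equals $\eta$ at $\ep=1$.

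For the rest of this subsection $\ep=0$. Let $\cB$ be the set of $(\Phi,I_1,\dots,I_g)$ for which
\begin{equation}
y^2=P^2-4\la^N=4\Phi^2\la^{2g+1}+\cdots
\label{curve}
\end{equation}
has $2g+1$ distinct finite branch points. Let $\Sigma$ be the part of the coordinate space over $\cB$ where the $\la_a$ are distinct and $\mu_ay_a\ne0$. The map $\Sigma\to\cB$ is a submersion. Its fibres are Zariski open subsets of the Jacobians of the curves \eqref{curve}. By \eqref{dub}, $Y_0$ is a nonzero translation field on each fibre.

\medskip\noindent
{\itshape The monodromy group $\Gamma$ of the family \eqref{curve} is Zariski dense in $Sp(2g,\CC)$.}
\medskip

With $t=1/\la$ and $p(t)=t^nP(1/t)$ the curve becomes $\tilde y^2=p^2-4$, where $\deg p=n$, $p(0)=2$ and $\frac{dp}{dt}(0)=\Phi^2$. Allowing translations of $t$, we see that $\cB\times\CC$ is a finite covering of the space of all $p$ of degree $n$ with $p^2-4$ squarefree. Density passes to subgroups of finite index, so we may use this larger family.

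At $p=t^n$ the branch points are $b_m=2^{1/n}\zeta^m$, where $\zeta=e^{\pi \mathrm{i}/n}$. Let $\delta_m$ be the cycle over the chord from $b_m$ to $b_{m+2}$. Deform $p$ to $t^n+c$, with real $c$ going from $0$ towards $2(-1)^m$. The branch points with the parity of $m$ move radially towards $0$, and the others move outwards. Near $0$ the former can be moved freely by changing the lower coefficients of $p$, while the latter barely move. So the half twist along the chord is realized, and the transvection along $\delta_m$ belongs to the monodromy group.

For $0<k<2n$, $k\neq n$, the differential $t^{k-1}dt/\tilde y$ has no residues, and
\[
\oint_{\delta_m}\frac{t^{k-1}dt}{\tilde y}=2\zeta^{mk}(\zeta^{2k}-1)\int_0^{b_0}\frac{t^{k-1}dt}{\tilde y}.
\]
The last integral is nonzero, so this matrix has rank $2g$ and the $\delta_m$ span the homology over $\CC$. Consecutive chords cross once, which gives $\delta_m\cdot\delta_{m+1}=\pm2$. A nonzero subspace stable under all the maps $\gamma\mapsto(\gamma\cdot\delta_m)\delta_m$ therefore contains one $\delta_m$, and then all of them. An irreducible subalgebra of $\mathfrak{sp}(2g,\CC)$ generated by maps of this form is the whole algebra \cite[Lemme 5.11]{Del}. This proves density.

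A proper nonzero abelian subvariety of the geometric generic Jacobian would give a proper nonzero subspace stable under a finite index subgroup of $\Gamma$. So the Jacobian is simple at very general points of $\cB$, that is, outside countably many hypersurfaces. On such a fibre all orbits of $Y_0$ are Zariski dense. This has two consequences for a rational function $F$ on the fibre:
\begin{enumerate}
\item[(a)] If $Y_0F=0$, then $F$ is constant.
\item[(b)] If $Y_0F$ has no poles in $\Sigma$, then neither has $F$. Indeed, $Y_0$ is tangent to no divisor, so it raises the order of every pole.
\end{enumerate}

\subsection{Approximate first integrals}

We work over a small ball $\cD\subset\cB$, with $\ep$ small. Let $V$ be the polynomial of degree less than $g$ with $V(\la_a)=y_a$. For a cycle $\gamma$ on $y^2=P^2-4Q$ define
\[
dJ_\gamma=\sum_{k=0}^g dI_k\oint_\gamma\frac{\la^{g-k}d\la}{y},\qquad
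u_\gamma=\oint_\gamma\Bigl(V'-\frac{VU'}{U}\Bigr)\frac{d\la}{y}.
\]
The first form is closed because $\partial_{I_m}(\la^{g-k}/y)=-\la^{2g-k-m}P/y^3$ is symmetric in $k,m$.

The integrand of $u_\gamma$ has residues $\pm1$ over the $\la_a$ and no other residues. Hence the derivatives of $u_\gamma$ are single valued and holomorphic on $\Sigma|_{\cD}$, and depend only on the homology class of $\gamma$. These derivatives, including those in $\ep$, are periods of differentials without residues. They are therefore combinations of the periods of $\la^md\la/y$, $0\le m<2g$, with rational coefficients. It follows that all coefficients of the $\ep$-expansions below are rational functions on each fibre.

The basic identity is
\begin{equation}
X_\ep\,(J_\gamma+\ep u_\gamma)=\ep^2\,\partial_\Phi u_\gamma .
\label{adiab}
\end{equation}
To prove it, write $P^2-4Q=V^2+UW$, where $W=4\Phi^2\la^{g+1}+\cdots$ is a polynomial. By \eqref{dub}, $Y_\ep U=-V/\Phi$. Since $Y_\ep$ annihilates $V^2+UW$, we get $Y_\ep V=W/(2\Phi)$ at each $\la_a$. Comparing degrees,
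\[
Y_\ep V=\frac{W}{2\Phi}-(2\Phi\la+b)\,U
\]
with $b$ independent of $\la$. For $v=V/U$ and $\chi=y/U$ this means
\[
Y_\ep v=\frac{v^2+\chi^2}{2\Phi}-2\Phi\la-b,\qquad Y_\ep\chi=\frac{v\chi}{\Phi},\qquad
\text{whence}\quad Y_\ep\frac{v'}{\chi}=\frac{\chi'}{\Phi}-\frac{2\Phi}{\chi}.
\]
As $u_\gamma=\oint_\gamma v'd\la/\chi$, we obtain $Y_\ep u_\gamma=-2\Phi\oint_\gamma U\,d\la/y$. On the other hand \eqref{sep} gives
\begin{equation}
\partial_\Phi P=2\Phi\,U .
\label{dP}
\end{equation}
Thus $\partial_\Phi J_\gamma=-Y_\ep u_\gamma$. Together with $Y_\ep J_\gamma=0$ this is \eqref{adiab}.

From now on all forms are taken along the leaves. For a homology basis $\gamma_1,\dots,\gamma_{2g}$ put $\vartheta_r=dJ_{\gamma_r}+\ep\,du_{\gamma_r}$.

\medskip\noindent
{\itshape The $\vartheta_r$ form a coframe for small $\ep\neq0$. If $e_r$ is the dual frame, then $\ep e_r$ is holomorphic at $\ep=0$, where it equals a translation field $\xi_r$ along the fibres.}
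\medskip

Set $\ep=0$, fix a fibre, and let $\gamma$ be a complex cycle on which all holomorphic differentials vanish. The function $V'-VU'/U$ differs from $-\sum_ay_a/(\la-\la_a)$ by a polynomial of degree at most $g-2$. Up to a constant we therefore have
\[
u_\gamma=\sum_ah_\gamma(\la_a,y_a),\qquad
h_\gamma(\la_0,y_0)=-\oint_\gamma\frac{y_0\,d\la}{(\la-\la_0)\,y}.
\]
The jumps of $h_\gamma$ are constant, so $dh_\gamma$ is single valued and holomorphic at all finite points of the curve. Near infinity
\[
h_\gamma=y_0\sum_{m\ge g}\la_0^{-m-1}\oint_\gamma\frac{\la^md\la}{y}=O(\la_0^{-1/2}).
\]
So $dh_\gamma$ is a holomorphic differential, and it vanishes only if $\gamma=0$. Such cycles form a space of dimension $g$. Hence the corresponding $du_\gamma$ restrict to all the translation invariant one-forms of the fibre.

Now change the basis of cycles, holomorphically in the $I_k$ and $\ep$, so that the first $g$ cycles are dual to $\la^{g-k}d\la/y$, $1\le k\le g$, and the last $g$ annihilate these differentials. The same change turns the $\vartheta_r$ into forms $dI_k+O(\ep)$ and $\ep\theta_k$. At $\ep=0$ the $\theta_k$ restrict to a basis of translation invariant forms on each fibre. The assertion follows by passing to dual frames.

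By \eqref{adiab}, the Lie derivative of the coframe is
\begin{equation}
\mathcal L_{X_\ep}\vartheta_r=\ep^2\,d(\partial_\Phi u_{\gamma_r})
=\ep\sum_s\bigl(\xi_s\,\partial_\Phi u_{\gamma_r}+O(\ep)\bigr)\vartheta_s .
\label{lie}
\end{equation}

\subsection{Averaging}

Let $\eta_\ep$ be any nonzero covariant tensor along the leaves that is rational in the coordinates and in $\ep$, and is preserved by $X_\ep$. Write the array of its components in the coframe $\vartheta_r$ as
\[
\ep^{l}\,(c^0+\ep c^1+\cdots),\qquad c^0\ne0 .
\]
We show that {\itshape the leading coefficient $c^0$ is a constant $Sp(2g,\CC)$-invariant tensor.}

By \eqref{lie}, the first two orders of the invariance equation are
\[
Y_0c^0=0,\qquad Y_0c^1+X_1c^0+\mathcal M c^0=0,
\]
where the entries of $\mathcal M$ are sums of functions $\xi_s\partial_\Phi u_{\gamma_r}$. By (a), $c^0$ is a meromorphic function on $\cD$.

Fix a very general point of $\cD$. Its tangent vectors are the variations of $P^0$, that is, polynomials of degree at most $g$. So $\ell=dc^0$ is a linear function of such polynomials. From \eqref{dP} we have $X_\ep P=2\ep\Phi U$, hence $X_1P^0=2\Phi U-Y_0P^1$. On the chosen fibre the second equation becomes
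\begin{equation}
2\Phi\,\ell(U)=Y_0\bigl(\ell(P^1)-c^1\bigr)-\mathcal Mc^0 .
\label{hom}
\end{equation}
By (b), $c^1$ has no poles on this fibre. The right hand side of \eqref{hom} is thus a sum of derivatives of holomorphic functions along translation fields. It becomes an exact form when multiplied by the translation invariant volume form
\[
\det\bigl(\la_a^{g-k}\bigr)\,\frac{d\la_1}{y_1}\wedge\dots\wedge\frac{d\la_g}{y_g}.
\]

Take $g$ disjoint simple loops in the $\la$-plane that avoid $0$, each enclosing its own pair of branch points. Let $\fa_1,\dots,\fa_g$ be lifts of them to the curve. They form a basis of a Lagrangian subspace of the homology, and the torus $\fa_1\times\dots\times\fa_g$ lies in our fibre of $\Sigma$. Integrate \eqref{hom} over this torus. The product $U(\la)\det(\la_a^{g-k})$ is the Vandermonde determinant of $\la,\la_1,\dots,\la_g$. So for each component of $\ell$ we get
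\begin{equation}
\det\begin{pmatrix}
\ell(\la^g)&\cdots&\ell(1)\\[2pt]
\oint_{\fa_1}\la^gd\la/y&\cdots&\oint_{\fa_1}d\la/y\\
\vdots&&\vdots\\
\oint_{\fa_g}\la^gd\la/y&\cdots&\oint_{\fa_g}d\la/y
\end{pmatrix}=0 .
\label{det}
\end{equation}
The group $\Gamma$ acts through isotopies of the plane, which carry such systems of loops to systems of the same kind. Equation \eqref{det} is polynomial in the classes $\fa_k$. By density of $\Gamma$ it holds for every basis of every complex Lagrangian subspace.

Let $U_0$ be any monic polynomial of degree $g$. The class of $U_0\,d\la/y$ is not that of a holomorphic differential. It therefore lies in a Lagrangian subspace of the cohomology complementary to the holomorphic differentials. Choose the $\fa_k$ to be a basis of the annihilator of this subspace. The determinant \eqref{det} is then $\ell(U_0)$ times a nonzero minor. So $\ell(U_0)=0$ for all $U_0$, and $c^0$ is constant.

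The fibres of $\Sigma\to\cB$ are connected, so every loop in $\cB$ lifts, up to homotopy, to a loop in $\Sigma$. Along it $\eta_\ep$ returns to itself, while the $\vartheta_r$ are transformed by the monodromy matrix. Hence $c^0$ is fixed by $\Gamma$, and so by $Sp(2g,\CC)$, as claimed.

We can now finish the proof. By the first fundamental theorem for the symplectic group \cite{Weyl}, the invariant tensors are spanned by permuted tensor powers of the symplectic form. In particular there are none of odd rank. The claim applies to $\omega$ itself, so the leading coefficient of $\omega$ is a nonzero multiple of that form. In a given even rank we may thus choose permuted powers $\omega_1,\dots,\omega_d$ of $\omega$ whose leading coefficients are a basis of the invariants.

Subtracting from $\eta_\ep$ a suitable constant combination of the $\omega_i$, times a power of $\ep$, raises its order $l$. The difference is again rational and invariant. Iterating gives
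\[
\eta_\ep=\sum_ik_i(\ep)\,\omega_i,\qquad k_i\in\CC((\ep)).
\]
The $\omega_i$ are pointwise independent and $\eta_\ep$ is rational. So the $k_i$ are rational functions of $\ep$ alone, regular at $\ep=1$. Setting $\ep=1$ proves the statement made at the beginning of this section.

\section{Conclusion and outlook}

The question raised in \cite{AGZ} has an answer that depends only on the shift. For $\alpha=0$ the Dirac bracket of the even chain belongs to the Weyl invariant pencil defined by \eqref{b1}. This pencil generates the commuting integrals and is diagonal in the separation variables. For $\alpha\ne0$ the Dirac bracket is, up to a constant factor, the only rational Poisson structure preserved by the $A^{(1)}_{2n-1}$ Painlev\'e flow. This includes the special parameter values at which rational or hypergeometric solutions exist.

We have not treated odd $N$ with $\alpha\neq0$, for which the monodromy of a different family of curves would be needed. It would also be of interest to know whether the deformed chains of \cite{AGZ}, which keep only part of the Weyl symmetry, inherit a deformation of \eqref{b1}.

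\end{document}
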